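\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\Np}{\mathbf{N}_p}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[A short proof of large deviations for point processes]{A short
proof of large deviations for point processes based on heavy-tailed
linear processes with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation theorem of Hult and
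Samorodnitsky for point processes built from a linear process with
random coefficients and regularly varying noise. The law of the point
process is weighted by the number of large noise variables, which turns
the problem into one about convergence in probability. The only estimate
needed is an upper bound for the marginal tail, and we prove it for all
tail indices at once. The argument covers every normalizing sequence for
which the expected number of large noise variables tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

In a heavy-tailed time series one large shock typically produces a whole
cluster of large observations, and the probability of a rare event may
depend on both the sizes and the order of these observations.
\cite{HS10} captured this information in a large deviation theorem for
point processes (their Theorem 4.1), and applied it to order statistics,
partial sums and ruin probabilities. The purpose of this paper is to give
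a short and self-contained proof of that theorem.

The model is the $d$-dimensional random coefficient linear process
\begin{equation}\label{x}
  X_k=\sum_{j\in\Z}A_{k,j}Z_{k-j},\qquad k\in\Z.
\end{equation}
Here the noise variables $Z_j$ are independent copies of a random vector
$Z$ in $\R^p$, and the $A_{k,j}$ are random $d\times p$ matrices. The
rows $\Ab_k=(A_{k,j})_{j\in\Z}$ form a stationary sequence
$\Ab=(\Ab_k)_{k\in\Z}$, independent of the noise. No mixing condition is
imposed on $\Ab$.

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator
norm, and
\[
  H(u)=P(|Z|>u).
\]
We say that $Z\in\mathrm{RV}(\mu,\alpha)$ if
$Ef(Z/u)/H(u)\to\mu(f)$ as $u\to\infty$ for all bounded continuous $f$
vanishing near the origin, where $\mu$ is a non-null measure on
$\R^p\setminus\{0\}$, finite away from the origin and homogeneous of
order $-\alpha<0$; see \cite{HL06}. Then $H$ is positive and regularly
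varying, $\mu$ does not charge spheres centered at the origin, and
$H(\tau u)/H(u)\to\mu\{|z|>\tau\}=\tau^{-\alpha}$ for $\tau>0$.
Consequently,
\begin{equation}\label{cond}
  P\big(Z/u\in\cdot\,\big|\,|Z|>\tau u\big)\to
  \mu_\tau:=\tau^\alpha\mu\big(\cdot\cap\{|z|>\tau\}\big)
  \quad\text{weakly, as }u\to\infty.
\end{equation}

The proof in \cite{HS10} has three parts. It imports tail estimates for
\eqref{x} from \cite{HS08}. It constructs a convergence determining class
of functionals of Laplace type. Finally, it bounds the accumulated effect
of the small noise variables on these functionals, using an
$n$-dependent truncation of \eqref{x} and different arguments for
$\alpha<1$, $\alpha=1$ and $\alpha>1$. We replace the first part by one
upper bound, proved in Section \ref{sec:tail}, and dispense with the
other two. Section \ref{sec:why} explains why this is possible, and
Section \ref{sec:main} contains the theorem and its proof. Only textbook
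results are used.

We know of no other proof for the full class \eqref{x}, but there is much
related work. \cite{FR16} apply the framework of \cite{HS10} to stable
random fields. A simpler Laplace criterion is given by
\citet[Theorem A.1]{DHS18}, and \cite{DTW22} extend it and treat point
processes with independent marks. Large deviations for functionals of a
regularly varying sequence, under anti-clustering conditions and in terms
of the tail process, are obtained by \cite{MW16} and \cite{FFMT26}.
\cite{WS25,WS26} describe the noise of a moving average conditionally on
a large deviation of its partial sum.

The ingredients of our argument are classical. The principle of a single
large jump also drives the original proof. Weighting by a sum of
indicators is the size-biasing, or Palm, device familiar from Poisson
approximation \citep{BHJ92}. Removing the remote coefficients by a union
bound is as in \cite{DR85}. The combination of truncation, moment
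inequalities and Karamata's theorem is the usual way to bound the tail of
a series such as \eqref{x}; see \cite{RW91}, \cite{MS00} and \cite{HS08}.

\section{Convergence and a tail bound}\label{sec:tail}

We work under the assumptions of \cite{HS10}. The noise satisfies
\begin{equation}\label{h}
  Z\in\mathrm{RV}(\mu,\alpha),\quad\text{with } EZ=0
  \text{ if }\alpha>1,
\end{equation}
and, for some $0<\vep<\alpha$, the coefficients satisfy
\begin{align}
  \sum_j E\big(\|A_{0,j}\|^{\alpha-\vep}+\|A_{0,j}\|^{\alpha+\vep}\big)
    &<\infty &&\text{if }\alpha\in(0,1)\cup(1,2),\label{c1}\\
  E\Big(\sum_j\|A_{0,j}\|^{\alpha-\vep}\Big)^{(\alpha+\vep)/(\alpha-\vep)}
    &<\infty &&\text{if }\alpha\in\{1,2\},\label{c2}\\
  E\Big(\sum_j\|A_{0,j}\|^{2}\Big)^{(\alpha+\vep)/2}
    &<\infty &&\text{if }\alpha>2.\label{c3}
\end{align}

These three conditions have a common consequence. Put $\theta=1$ if
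$\alpha\le1$ and $\theta=2$ if $\alpha>1$. For a sequence $\Bb=(B_j)$ of
random matrices let
\[
  |\Bb|_s=\Big(\sum_j\|B_j\|^s\Big)^{1/s},\qquad
  K_\rho(\Bb)=E|\Bb|_{\rho\wedge\theta}^{\rho},\qquad s,\rho>0,
\]
and recall that $|\Bb|_s$ is nonincreasing in $s$. Then
$K_\rho(\Ab_0)<\infty$ for all $\rho$ close enough to $\alpha$. Indeed,
under \eqref{c1} we have $\rho<\theta$ and
$x^\rho\le x^{\alpha-\vep}+x^{\alpha+\vep}$. Conditions \eqref{c2} and
\eqref{c3} say that $E|\Ab_0|_s^{\alpha+\vep}<\infty$ with
$s=\alpha-\vep$ and $s=2$, respectively, and in both cases
$s\le\rho\wedge\theta$. We may therefore fix $0<a<\alpha<b$, with $a>1$
if $\alpha>1$, such that $K:=K_a+K_b$ satisfies
\begin{equation}\label{K}
  K(\Ab_0)<\infty.
\end{equation}
From now on \eqref{c1}--\eqref{c3} are used only through \eqref{K}.

\begin{prop}\label{tail}
Suppose that \eqref{h} holds. There is a constant $C$ with the following
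property. If $\Bb=(B_j)_{j\in\Z}$ is a sequence of random $d\times p$
matrices, independent of the noise, and $K(\Bb)<\infty$, then
$\sum_jB_jZ_j$ converges a.s.\ and
\begin{equation}\label{e:tail}
  P\Big(\Big|\sum_jB_jZ_j\Big|>u\Big)\le C\,K(\Bb)\,H(u),\qquad u\ge1.
\end{equation}
\end{prop}

\begin{proof}
By conditioning we may assume that $\Bb$ is deterministic. Let
$\rho\in\{a,b\}$ and $s=\rho\wedge\theta$, and let $(W_j)$ be i.i.d.\ in
$\R^p$ with $E|W_0|^\rho<\infty$, centered if $\alpha>1$. For finite
$J\subset\Z$,
\begin{equation}\label{mom}
  E\Big|\sum_{j\in J}B_jW_j\Big|^\rho
  \le c\,E\Big(\sum_{j\in J}|B_jW_j|^s\Big)^{\rho/s}
  \le c\Big(\sum_{j\in J}\|B_j\|^s\Big)^{\rho/s}E|W_0|^\rho,
\end{equation}
where $c=c(\rho,d)$. To see the first inequality, write it with $\theta$
in place of $s$. For $\theta=1$ it is the triangle inequality. For
$\theta=2$ it is the Marcinkiewicz--Zygmund inequality for independent
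centered summands and $\rho\ge1$ \citep[Section 10.3]{CT97}, applied to
each coordinate. Lowering $\theta$ to $s$ can only increase the bound.
The second inequality is Minkowski's inequality in $L^{\rho/s}$.

By \eqref{mom}, the sums of $B_jW_j$ over $j\ge0$ and over $j<0$ converge
in probability, hence a.s., the terms being independent. By Fatou's lemma
\eqref{mom} extends to $J=\Z$. Taking $W_j=Z_j$ and $\rho=a$ proves the
convergence claim.

Now write $Z_j=Z_j'+Z_j''$, where $Z_j'=Z_jI\{|Z_j|\le u\}$ and
$Z_j''=Z_jI\{|Z_j|>u\}$. If $\alpha>1$, center both parts. This does not
change their sum, since $EZ=0$, and it multiplies an absolute moment of
order $\rho\ge1$ by at most $2^\rho$. By Karamata's theorem
\citep[Section 1.6]{BGT87}, as $u\to\infty$,
\[
  E|Z|^bI\{|Z|\le u\}\sim\frac{\alpha}{b-\alpha}u^bH(u),\qquad
  E|Z|^aI\{|Z|>u\}\sim\frac{\alpha}{\alpha-a}u^aH(u).
\]
Hence $u^{-b}E|Z_0'|^b$ and $u^{-a}E|Z_0''|^a$ are at most a constant
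times $H(u)$ for $u\ge1$. Markov's inequality and \eqref{mom} give
\[
  P\Big(\Big|\sum_jB_jZ_j\Big|>u\Big)
  \le c\,(2/u)^bK_b(\Bb)E|Z_0'|^b+c\,(2/u)^aK_a(\Bb)E|Z_0''|^a,
\]
and \eqref{e:tail} follows.
\end{proof}

In particular, \eqref{x} defines a stationary process, and
$P(|X_0|>u)=O(H(u))$. The exact asymptotics of this tail were found by
\cite{HS08}, even for predictable coefficients, but we will not need them.

\begin{rem}\label{rk:diag}
The coefficient of $Z_0$ in $X_k$ is $A_{k,k}$. By stationarity,
\[
  E\sum_k\|A_{k,k}\|^\alpha=E\sum_k\|A_{0,k}\|^\alpha
  \le E|\Ab_0|_a^a+E|\Ab_0|_b^b\le K(\Ab_0)<\infty.
\]
Therefore $A_{k,k}\to0$ a.s.\ as $|k|\to\infty$, and
$A^*:=\sup_k\|A_{k,k}\|$ satisfies $E(A^*)^\alpha<\infty$.
\end{rem}

\section{Why count the large noise variables?}\label{sec:why}

This section is informal, and the proof does not depend on it. Let
$\gamma_n$ be a level with $nH(\gamma_n)\to0$, and let $L_n$ count those
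among $|Z_1|,\dots,|Z_n|$ that exceed a small multiple of $\gamma_n$. On
the rare event that one of $X_1,\dots,X_n$ is of the order $\gamma_n$, we
expect that $L_n=1$. Inserting the factor $L_n$ into an expectation over
this event should then make little difference.

The gain is that $L_n$ is a sum of indicators, each involving one noise
variable. After normalization, the weighted expectation is exactly an
average of conditional expectations given that a specified $Z_i$ is
large, and this conditioning leaves the law of everything else unchanged.
We are then looking at the original process with one large shock added.
No rare event remains, so errors only have to vanish in probability,
without any rate. Since $\max_{k\le n}|X_k|/\gamma_n\to0$ in probability,
only the response to the added shock survives in the limit.

\section{Large deviations for point processes: the theorem and its proof}
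\label{sec:main}

Let $(\gamma_n)$ be positive numbers such that
\begin{equation}\label{gamma}
  nH(\gamma_n)\to0,
\end{equation}
so that $\gamma_n\to\infty$, and put $r_n=1/(nH(\gamma_n))$. For $q\ge0$
let $\Np^q$ be the space of Radon point measures on
$\Eb^q=[0,1]\times(\R^{d(q+1)}\setminus\{0\})$ with the vague topology.
The space $\bfM_0(\Np^q)$ is recalled in the Appendix. Define
\begin{align*}
  N_n^q&=\sum_{k=1}^n
   \delta_{(k/n,\,\gamma_n^{-1}X_k,\dots,\gamma_n^{-1}X_{k-q})},\\
  T_{\Ab,q}(t,z)&=\sum_{k\in\Z}
   \delta_{(t,\,A_{k,k}z,\dots,A_{k-q,k-q}z)},
\end{align*}
where points outside $\Eb^q$ are discarded.

\begin{thm}\label{mt}
Assume \eqref{h}, \eqref{c1}--\eqref{c3} and \eqref{gamma}, and let
$q\ge0$. Then $T_{\Ab,q}$ a.s.\ maps $[0,1]\times(\R^p\setminus\{0\})$
into $\Np^q$, the measure
\[
  m^q(\cdot)=E\big[(\mathrm{Leb}\times\mu)\circ T_{\Ab,q}^{-1}(\cdot)\big]
\]
belongs to $\bfM_0(\Np^q)$, and
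\[
  r_nP(N_n^q\in\cdot\,)\to m^q\quad\text{in }\bfM_0(\Np^q).
\]
\end{thm}

\begin{rem}
This contains Theorem 4.1 of \cite{HS10}. In place of \eqref{gamma} they
assume that $(Z_1+\dots+Z_n)/\gamma_n\to0$ in probability, together with
growth conditions on $\gamma_n$ when $\alpha\ge2$. The first assumption
already implies \eqref{gamma}, by a standard argument. Let
$V_j=Z_j-Z_j^*$, with $(Z_j^*)$ an independent copy of the noise. By
L\'evy's inequality \citep[Proposition 2.3]{LT91},
\[
  P\Big(\max_{1\le j\le n}|V_j|>\gamma_n/2\Big)
  \le2P\big(|V_1+\dots+V_n|>\gamma_n/2\big)\to0,
\]
so $nP(|V_1|>\gamma_n/2)\to0$. As $V_1$ is unbounded,
$\gamma_n\to\infty$, and \eqref{gamma} follows from
$P(|V_1|>\gamma_n/2)\ge H(\gamma_n)P(|Z|\le\gamma_n/2)$.
\end{rem}

\begin{exmp}[Power normalization]
If $\alpha>2$ and $\gamma_n=n^\beta$, then \eqref{gamma} holds for every
$\beta>1/\alpha$, while the original assumptions require $\beta>1/2$.
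\end{exmp}

\subsection*{Proof of Theorem \ref{mt}}
It suffices to treat $q=0$, for every $d$ and under \eqref{K}. Indeed,
let $\bar A_{k,j}$ be the $d(q+1)\times p$ matrix obtained by stacking
$A_{k,j},A_{k-1,j-1},\dots,A_{k-q,j-q}$. Then
\[
  (X_k,\dots,X_{k-q})=\sum_j\bar A_{k,j}Z_{k-j}
  \quad\text{and}\quad T_{\Ab,q}=T_{\bar\Ab,0}.
\]
The rows of $\bar\Ab$ are stationary and independent of the noise, and
they satisfy \eqref{K} because
$\|\bar A_{0,j}\|\le\sum_{l=0}^q\|A_{-l,j-l}\|$. So let $q=0$, and write
$N_n$, $T$, $m$ and $\Np$ for the corresponding objects.

Since $A_{k,k}\to0$ a.s., the map $T$ a.s.\ takes all its values in
$\Np$. For $\eta>0$ let $G_\eta$ be the set of $\xi\in\Np$ having a point
$(t,x)$ with $|x|>\eta$. By Remark \ref{rk:diag},
\begin{equation}\label{finite}
  m(G_\eta)\le E\mu\{z:A^*|z|>\eta\}=\eta^{-\alpha}E(A^*)^\alpha<\infty.
\end{equation}
The complement of any neighborhood of the null measure lies in some
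$G_\eta$ (see the Appendix). Hence $m\in\bfM_0(\Np)$, and it remains to
show that $r_nEF(N_n)\to m(F)$ for every continuous $F:\Np\to[-1,1]$ that
vanishes outside some $G_\eta$.

Fix $\tau>0$ and let
\[
  L_n=\sum_{i=1}^nI\{|Z_i|>\tau\gamma_n\}.
\]
Every integer $L\ge0$ satisfies $|1-L|\le I\{L=0\}+L(L-1)$, and
$E[L_n(L_n-1)]\le n^2H(\tau\gamma_n)^2$. Therefore
\begin{equation}\label{insert}
  r_n\big|EF(N_n)-E[F(N_n)L_n]\big|
  \le r_nP(N_n\in G_\eta,\,L_n=0)+r_nn^2H(\tau\gamma_n)^2.
\end{equation}
The last term is asymptotic to $\tau^{-2\alpha}nH(\gamma_n)$, which tends
to zero. By Lemma \ref{l:none} below, the other term on the right
vanishes when we let $n\to\infty$ and then $\tau\to0$.

On the other hand, expanding $L_n$ gives the identity
\[
  r_nE[F(N_n)L_n]=\frac{H(\tau\gamma_n)}{H(\gamma_n)}
  \int_0^1E\big[F(N_n)\,\big|\,|Z_{\lceil nt\rceil}|>\tau\gamma_n\big]\,dt.
\]
The ratio tends to $\tau^{-\alpha}$. By Lemma \ref{l:one} below and
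bounded convergence,
\[
  \lim_{n\to\infty}r_nE[F(N_n)L_n]
  =E\int_0^1\!\int_{|z|>\tau}F(T(t,z))\,\mu(dz)\,dt.
\]
As $\tau\to0$ the right side tends to $m(F)$, by \eqref{finite} and
dominated convergence. Together with \eqref{insert}, this proves the
theorem. \hfill$\square$

\begin{lem}\label{l:none}
For every $\eta>0$,
\[
  \lim_{\tau\to0}\limsup_{n\to\infty}\,
  r_nP\Big(\max_{1\le k\le n}|X_k|>\eta\gamma_n,\ L_n=0\Big)=0.
\]
\end{lem}

\begin{proof}
Fix an integer $M\ge1$ and put
\[
  A^{(M)}_{k,j}=A_{k,j}I\{|j|>M\text{ or }\|A_{k,j}\|>M\},\qquad
  X^{(M)}_k=\sum_jA^{(M)}_{k,j}Z_{k-j}.
\]
Let $\tau$ be so small that $(2M+1)M\tau\le\eta/2$. If $L_n=0$ and
$M<k\le n-M$, then $X_k-X_k^{(M)}$ is a sum of $2M+1$ terms of norm at
most $M\tau\gamma_n$, so $|X_k-X^{(M)}_k|\le\eta\gamma_n/2$. By
stationarity, the probability in the lemma is thus at most
\[
  2M\,P(|X_0|>\eta\gamma_n)+n\,P\big(|X^{(M)}_0|>\eta\gamma_n/2\big).
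\]
Multiply by $r_n$ and apply Proposition \ref{tail}. The first term
becomes $O(1/n)$, and the second has upper limit at most
$C(2/\eta)^\alpha K(\Ab^{(M)}_0)$. Finally, $K(\Ab^{(M)}_0)\to0$ as
$M\to\infty$, by \eqref{K} and dominated convergence, applied first to
the sums over $j$ and then to the expectations.
\end{proof}

\begin{lem}\label{l:one}
Let $0<t<1$ and $\tau>0$, and let $\zeta$ be independent of $\Ab$ with
the law $\mu_\tau$ in \eqref{cond}. For every bounded continuous
$F:\Np\to\R$,
\[
  E\big[F(N_n)\,\big|\,|Z_{\lceil nt\rceil}|>\tau\gamma_n\big]
  \to EF(T(t,\zeta)).
\]
\end{lem}

\begin{proof}
By \eqref{cond} and Skorohod's representation theorem, we may take
$\zeta_n\to\zeta$ a.s., where $\zeta_n$ has the law of $Z/\gamma_n$ given
$|Z|>\tau\gamma_n$, and $(\zeta,\zeta_1,\zeta_2,\dots)$ is independent of
the coefficients and the noise.

Put $i=\lceil nt\rceil$ and shift the stationary sequence $(\Ab_k,Z_k)$
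by $i$, so that the condition becomes $|Z_0|>\tau\gamma_n$. By
independence, this conditioning amounts to replacing $Z_0$ by
$\gamma_n\zeta_n$. The conditional expectation in the lemma therefore
equals $EF(\tilde N_n)$, where
\[
  \tilde N_n=\sum_{k=1-i}^{n-i}\delta_{((i+k)/n,\,Y_{n,k})},\qquad
  Y_{n,k}=\frac{X_k}{\gamma_n}+A_{k,k}\Big(\zeta_n-\frac{Z_0}{\gamma_n}\Big).
\]
We have
\[
  \Delta_n:=\max_{|k|\le n}|Y_{n,k}-A_{k,k}\zeta|
  \le\max_{|k|\le n}\frac{|X_k|}{\gamma_n}
   +A^*\Big(|\zeta_n-\zeta|+\frac{|Z_0|}{\gamma_n}\Big)\to0
\]
in probability, because $(2n+1)P(|X_0|>\eta\gamma_n)=O(nH(\gamma_n))\to0$
for each $\eta>0$, by Proposition \ref{tail} and \eqref{gamma}. Every
subsequence thus has a further subsequence along which $\Delta_n\to0$
a.s., and it is enough to prove the claim along the latter.

Fix an outcome for which $\Delta_n\to0$ and $A_{k,k}\to0$. Let $g$ be a
continuous function on $[0,1]\times\R^d$ that vanishes for $|x|\le\eta$,
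where $\eta>0$. Choose $k_0$ with $|A_{k,k}\zeta|\le\eta/2$ for
$|k|>k_0$. For large $n$ we have $\Delta_n\le\eta/2$ and, since $0<t<1$,
also $[-k_0,k_0]\subset[1-i,n-i]$. Then
\[
  \tilde N_n(g)=\sum_{|k|\le k_0}g\Big(\frac{i+k}{n},Y_{n,k}\Big)
  \to\sum_{|k|\le k_0}g(t,A_{k,k}\zeta)=T(t,\zeta)(g).
\]
Hence $\tilde N_n\to T(t,\zeta)$ in $\Np$ a.s., and bounded convergence
completes the proof.
\end{proof}

\appendix

\section{Spaces of measures}

We recall the definitions behind Theorem \ref{mt}; see \cite{R87} and
\cite{HL06}. Let $\Eb=[0,1]\times(\R^d\setminus\{0\})$, with $d$
arbitrary, and let $\Np$ be the set of Radon point measures on $\Eb$. The
vague topology is generated by the maps $\xi\mapsto\xi(g)$, where $g$ is
continuous with compact support in $\Eb$. It is Polish, and the same maps
generate its Borel $\sigma$-field. In particular, $T_{\Ab,q}(t,z)$ is
jointly measurable in $(\Ab,t,z)$. Each such $g$, extended by zero, is
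continuous on $[0,1]\times\R^d$ and vanishes for $|x|\le\eta$, for some
$\eta>0$.

Let $\xi_0$ be the null measure. The space $\bfM_0(\Np)$ consists of the
Borel measures that are finite outside every neighborhood of $\xi_0$,
mass at $\xi_0$ being ignored. Convergence $m_n\to m$ in this space means
that $m_n(F)\to m(F)$ for all bounded continuous $F$ vanishing near
$\xi_0$. Neither notion depends on the choice of a metric for the vague
topology.

Every neighborhood of $\xi_0$ contains a set of the form
$\{\xi:|\xi(g_l)|<1,\ l=1,\dots,l_0\}$. If $\eta$ is so small that all
the $g_l$ vanish for $|x|\le\eta$, this set contains every $\xi$ with no
point in $[0,1]\times\{|x|>\eta\}$. The complement of the neighborhood
therefore lies in $G_\eta$, as used in Section \ref{sec:main}.

\begin{thebibliography}{99}

\bibitem[Barbour et al.(1992)]{BHJ92}
A.~D. Barbour, L.~Holst and S.~Janson (1992).
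\emph{Poisson Approximation}. Oxford University Press.

\bibitem[Bingham et al.(1987)]{BGT87}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels (1987).
\emph{Regular Variation}. Cambridge University Press.

\bibitem[Chow and Teicher(1997)]{CT97}
Y.~S. Chow and H.~Teicher (1997).
\emph{Probability Theory: Independence, Interchangeability, Martingales},
3rd ed. Springer.

\bibitem[Davis and Resnick(1985)]{DR85}
R.~A. Davis and S.~I. Resnick (1985).
Limit theory for moving averages of random variables with regularly
varying tail probabilities. \emph{Ann. Probab.} 13, 179--195.

\bibitem[Dombry et al.(2018)]{DHS18}
C.~Dombry, E.~Hashorva and P.~Soulier (2018).
Tail measure and spectral tail process of regularly varying time series.
\emph{Ann. Appl. Probab.} 28, 3884--3921.

\bibitem[Dombry et al.(2022)]{DTW22}
C.~Dombry, C.~Tillier and O.~Wintenberger (2022).
Hidden regular variation for point processes and the single/multiple
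large point heuristic. \emph{Ann. Appl. Probab.} 32, 191--234.

\bibitem[Fasen and Roy(2016)]{FR16}
V.~Fasen and P.~Roy (2016).
Stable random fields, point processes and large deviations.
\emph{Stochastic Process. Appl.} 126, 832--856.

\bibitem[Freitas et al.(2026)]{FFMT26}
A.~C.~M. Freitas, J.~M. Freitas, M.~Muhammad and M.~Todd (2026).
Large deviations for heavy tailed observations along chaotic orbits.
arXiv:2612.08460.

\bibitem[Hult and Lindskog(2006)]{HL06}
H.~Hult and F.~Lindskog (2006).
Regular variation for measures on metric spaces.
\emph{Publ. Inst. Math. (Beograd)} 80(94), 121--140.

\bibitem[Hult and Samorodnitsky(2008)]{HS08}
H.~Hult and G.~Samorodnitsky (2008).
Tail probabilities for infinite series of regularly varying random
vectors. \emph{Bernoulli} 14, 838--864.

\bibitem[Hult and Samorodnitsky(2010)]{HS10}
H.~Hult and G.~Samorodnitsky (2010).
Large deviations for point processes based on stationary sequences with
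heavy tails. \emph{J. Appl. Probab.} 47, 1--40. arXiv:0908.2913.

\bibitem[Ledoux and Talagrand(1991)]{LT91}
M.~Ledoux and M.~Talagrand (1991).
\emph{Probability in Banach Spaces}. Springer.

\bibitem[Mikosch and Samorodnitsky(2000)]{MS00}
T.~Mikosch and G.~Samorodnitsky (2000).
The supremum of a negative drift random walk with dependent heavy-tailed
steps. \emph{Ann. Appl. Probab.} 10, 1025--1064.

\bibitem[Mikosch and Wintenberger(2016)]{MW16}
T.~Mikosch and O.~Wintenberger (2016).
A large deviations approach to limit theory for heavy-tailed time series.
\emph{Probab. Theory Related Fields} 166, 233--269.

\bibitem[Resnick(1987)]{R87}
S.~I. Resnick (1987).
\emph{Extreme Values, Regular Variation, and Point Processes}. Springer.

\bibitem[Resnick and Willekens(1991)]{RW91}
S.~I. Resnick and E.~Willekens (1991).
Moving averages with random coefficients and random coefficient
autoregressive models. \emph{Comm. Statist. Stochastic Models} 7,
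511--525.

\bibitem[Wang and Samorodnitsky(2025)]{WS25}
J.~Wang and G.~Samorodnitsky (2025).
Clustering of large deviations events in heavy-tailed moving average
processes: the catastrophe principle in the short-memory case.
arXiv:2506.10256.

\bibitem[Wang and Samorodnitsky(2026)]{WS26}
J.~Wang and G.~Samorodnitsky (2026).
Clustering of large deviations in heavy-tailed moving averages: the
catastrophe principle in the long-memory case. arXiv:2607.22878.

\end{thebibliography}

\end{document}
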